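# Exact large deviations for social learning on arbitrary random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalitha, Javidi and Sarwate proved a large deviation principle (LDP) for log-linear social learning on a fixed, strongly connected, aperiodic network, with all exponential moments finite. For random networks, only bounds and special cases were known. We prove the LDP, with an exact rate function, for every i.i.d. sequence of stochastic weight matrices. Our tail condition on the observations is weaker than theirs, and it is necessary for a theorem covering all networks. For doubly stochastic networks with positive self-weights, we determine exactly when a node attains the centralized error exponent. Examples show that the rate function can be nonconvex and can lie strictly between the best previous bounds.

## 1. Model and previous results

There are $n$ nodes and hypotheses $\theta_1,\dots,\theta_M$, of which $\theta_M$ is true. Put $d=M-1$. Node $j$ observes $\xi_{j,t}$ at time $t$. The observation vectors are i.i.d. in time and may be dependent across nodes. Starting from positive priors, beliefs follow the rule of [1]:
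$$q_{i,t}(\theta)\propto\prod_j\big(q_{j,t-1}(\theta)f_j(\xi_{j,t};\theta)\big)^{W_t(i,j)}.$$
The row-stochastic matrices $W_t$ are i.i.d. with law $\mu$ and independent of the observations. Define $n\times d$ matrices
$$Z_t(i,k)=\log\frac{q_{i,t}(\theta_k)}{q_{i,t}(\theta_M)},\qquad L_t(j,k)=\log\frac{f_j(\xi_{j,t};\theta_k)}{f_j(\xi_{j,t};\theta_M)}.$$
We assume $L=L_1$ is a.s. finite and call its law $\nu$. Then
$$Z_t=W_t(Z_{t-1}+L_t).\tag{1}$$

All LDPs have speed $t$. A rate function is *good* if its level sets are compact. A star denotes the Legendre transform, $\operatorname{conv}$ the convex envelope of a minimum of functions, and $D$ relative entropy. We call $L$ *light-tailed* if $\mathbb Ee^{s|L|}<\infty$ for all $s$.

The strongest previous results I know are the following.

* **Fixed networks.** Let $W$ be irreducible and aperiodic with stationary vector $v$, and let $L$ be light-tailed. Then each row of $Z_t/t$ satisfies the LDP with the Cramér rate function of $vL$. This gives the LDP for the rejection rates $-t^{-1}\log q_{i,t}(\theta_k)$ [1, Theorem 3 and its proof]; see also [2]. For doubly stochastic $W$ and independent nodes, the resulting error exponent is the centralized one. Subexponential corrections are studied in [3, 4].

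* **Symmetric random networks.** Bajović [5] treats independent, identically distributed nodes and symmetric $W_t$ with positive diagonal and irreducible mean. If $I_{\rm loc}$ is the Cramér function of one node, she bounds the rate at node $i$ below and above by
$$\operatorname{conv}(nI_{\rm loc},\,I_{\rm loc}+\mathcal J)\quad\text{and}\quad \operatorname{conv}\big(nI_{\rm loc},\,|C_{i,\mathcal G}|I_{\rm loc}-\log p_{\mathcal G}\big).\tag{2}$$
Here $\mathcal G$ is any collection of graphs, $p_{\mathcal G}$ is its probability, and $C_{i,\mathcal G}$ is the component of $i$ in its union. The constant $\mathcal J$ is the least $-\log p_{\mathcal G}$ over collections with disconnected union. An LDP follows when the bounds match, as they do for certain pendant nodes and regular networks.

* **Directed random networks.** İnan, Kayaalp, Telatar and Sayed [6] prove an LDP when each node copies one random neighbor. They leave positive self-weights open, because the relevant Markov chain then has a continuous state space.

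Other update rules raise the almost sure rejection rate [7]. However, that rate can be made arbitrarily large without changing any decision [4]. We therefore strengthen the large deviation theorem of [1], which controls error probabilities.

## 2. Results

Our tail assumption is:

> **(T)** The sequence $L/t$ satisfies an LDP with a good rate function $\tau$.

Light tails give (T), with $\tau(y)=\infty$ for $y\ne0$. Condition (T) also allows exponential tails, which arise for Gamma observations and for Gaussians with unequal variances.

Let $K$ be the set of $n_0\times n$ stochastic matrices, and fix $o\in K$. Take $o=\mathrm{Id}$ to study all nodes jointly, or the row vector $o=e_i$ to study node $i$. Write $x\rightsquigarrow y$ if $y$ lies in the closure of
$$\{xw_1\cdots w_k:\ k\ge1,\ w_1,\dots,w_k\in\operatorname{supp}\mu\}.$$
This relation need not be reflexive. Call $x,y$ *comparable* if $x\rightsquigarrow y$ or $y\rightsquigarrow x$.

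Let $\pi$ be a probability measure on $K$, and let $x_1,\dots,x_r\in K$ with $r\ge0$. Call $(\pi;x_1,\dots,x_r)$ *admissible* if, for all $u,u'\in\operatorname{supp}\pi$, the list $u,u',x_1,\dots,x_r$ has these two properties:

* every entry $x$ satisfies $o\rightsquigarrow x$;
* any two entries in different positions are comparable.

With $\inf\emptyset=\infty$, define
$$\mathcal H(\pi)=\inf\{D(\eta\,\|\,\pi\otimes\mu):\ \eta\text{ is a law of }(x,w)\text{ with }x\sim\pi,\ xw\sim\pi\},$$
$$\Lambda_x(\lambda)=\log\mathbb Ee^{\langle\lambda,xL\rangle},\qquad \Lambda_\pi=\int\Lambda_x\,\pi(dx),$$
$$T_\pi(v)=\inf\Big\{\sum_{j=1}^r\tau(y_j):\ v=\sum_{j=1}^r x_jy_j,\ \ (\pi;x_1,\dots,x_r)\text{ admissible}\Big\}.$$
The rate function is
$$\boxed{\,I(z)=\inf_{\pi,\,b}\big\{\mathcal H(\pi)+\Lambda_\pi^*(b)+T_\pi(z-b)\big\}.\,}\tag{3}$$
The three terms are the costs of an atypical network, of many atypical observations, and of a few observations of size proportional to $t$. For light tails, (3) is the infimum of $\mathcal H(\pi)+\Lambda_\pi^*(z)$ over admissible $\pi$.

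**Theorem 1.** Assume (T), and let $\mu$ be any law on stochastic matrices.

(a) The sequence $oZ_t/t$ satisfies the LDP with the good rate function (3).

(b) Take $o=\mathrm{Id}$. The array of rejection rates $-t^{-1}\log q_{i,t}(\theta_k)$ satisfies the LDP with rate $\rho\mapsto\inf\{I(z):G(z)=\rho\}$, where
$$G(z)_{ik}=\max(0,z_{i1},\dots,z_{id})-z_{ik}.$$

(c) If $\mathbb EW_1$ is irreducible with stationary vector $v$, then $I$ vanishes only at the matrix whose rows all equal $v\,\mathbb EL$.

Conversely, suppose $Z_t/t$ satisfies an LDP with a good rate function on every fixed network made of the given nodes and additional uninformed nodes. Then (T) holds.

Parts (a) and (b) need no connectivity, symmetry, aperiodicity, positive self-weights, or independence across nodes. Section 4 extends the LDP to Markov-switching networks.

To compare with [1], let $W$ be fixed and irreducible with period $h$, and let $L$ be light-tailed. Then $\mathcal H(\pi)$ is finite only for $W$-invariant $\pi$. The only admissible invariant law is uniform on the limit cycle $p_a=\lim_k e_iW^{kh+a}$, $1\le a\le h$. So the rate at node $i$ is $(h^{-1}\sum_a\Lambda_{p_a})^*$. The case $h=1$ is the result of [1].

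The formula simplifies on a class containing the model of [5]. Write $I_i$ for (3) with $o=e_i$. For a probability row vector $p$, set
$$c(p)=-\log\mu\{W:pW=p\}.$$

**Theorem 2.** Assume (T), and let $W_1$ be a.s. doubly stochastic with positive diagonal. Then $\mathcal H(\pi)=\int c\,d\pi$. If $L$ is light-tailed, then
$$I_i(z)=\inf\sum_{a=1}^N\alpha_a\big[c(p_a)+\Lambda_{p_a}^*(z_a)\big].\tag{4}$$
The infimum is over $N\le d+2$, chains $e_i\rightsquigarrow p_1\rightsquigarrow\dots\rightsquigarrow p_N$, and convex combinations $z=\sum\alpha_az_a$ with $\alpha_a>0$.

Next let $M=2$. Suppose the nodes are independent and the two joint observation laws are distinct and mutually absolutely continuous. The function $\psi(s)=\log\mathbb E\exp(s\sum_jL(j,1))$ has a unique minimizer $s_*\in(0,1)$. The centralized error exponent is the Chernoff information $C=-\psi(s_*)$. Put $\lambda_*=ns_*$.

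**Theorem 3.** In this binary setting, assume (T). Let $W_1$ be a.s. doubly stochastic with positive diagonal, with $\mathbb EW_1$ irreducible. Then $t^{-1}\log\mathbb P(e_iZ_t\ge0)\to-C$ if and only if every $p$ with $e_i\rightsquigarrow p$ satisfies
$$\Lambda_p(\lambda_*)+C\le c(p)\qquad\text{and}\qquad\lambda_*\,py\le\tau(y)\ \text{ for all }y\in\mathbb R^n.\tag{5}$$
If (5) fails, then $\liminf t^{-1}\log\mathbb P(e_iZ_t>0)>-C$.

**Sources of ideas.** The functional $\mathcal H$ and the change of measure below follow Donsker and Varadhan [8]. Restricting to totally ordered supports is known for reducible Markov chains; see Daures [9, 10] and the references there. Those results are weak LDPs for discrete state spaces or for kernels with densities, and they do not apply here. The role of an LDP for a single rescaled summand was identified, for deterministic weights, by Maïda, Najim and Péché [11]. Our proof replaces irreducibility by the fact that stochastic matrices do not expand distances.

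## 3. An LDP for nonexpansive random maps

We work in a more general setting. Let $K$ and $\Omega$ be compact metric spaces, and let $\mu$ be a probability measure with support $\Omega$. Let $(x,w)\mapsto xw$ be a continuous map $K\times\Omega\to K$ such that
$$\operatorname{dist}(xw,x'w)\le\operatorname{dist}(x,x').\tag{6}$$
Let $V,V'$ be Euclidean spaces, and let $A(x):V\to V'$ be a linear map depending continuously on $x$. Put $\|A\|=\max_x\|A(x)\|$.

The inputs $(W_k,L_k)\in\Omega\times V$ are i.i.d. with law $\mu\otimes\nu$, where $\nu$ satisfies (T). Set
$$X_0=o,\qquad X_k=X_{k-1}W_k,\qquad Y_t=\frac1t\sum_{k=1}^tA(X_k)L_k.$$
The definitions of Section 2 apply, with $A(x)y$ in place of $xy$ for $y\in V$.

**Theorem 4.** The sequence $Y_t$ satisfies the LDP with the good rate function (3).

### 3.1 Two lemmas

**Lemma 5.**

(a) The relation $\rightsquigarrow$ is transitive and is closed in $K\times K$.

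(b) For each $\delta>0$ there are finitely many nonempty open sets $C_l\subset\Omega^{k_l}$, with $k_l\ge1$, having the following property. Whenever $x\rightsquigarrow y$, there is an $l$, chosen measurably in $(x,y)$, such that $\operatorname{dist}(x\mathbf w,y)<\delta$ for all words $\mathbf w\in C_l$. We call $C_l$ a *connector*.

(c) A finite list of pairwise comparable entries can be ordered so that $\rightsquigarrow$ holds between consecutive entries.

*Proof.* By (6),
$$\operatorname{dist}(x\mathbf w\mathbf w',y')\le\operatorname{dist}(x\mathbf w,y)+\operatorname{dist}(y\mathbf w',y'),$$
which gives transitivity. Suppose $x_m\rightsquigarrow y_m$ and $(x_m,y_m)\to(x,y)$. Choose nonempty words with $\operatorname{dist}(x_m\mathbf w_m,y_m)\to0$. Then $x\mathbf w_m\to y$ by (6). This proves (a).

If $x\rightsquigarrow y$, some nonempty word satisfies $\operatorname{dist}(x\mathbf w,y)<\delta$. This persists on a product neighborhood of $(x,y,\mathbf w)$. The relation is compact by (a), so a finite subcover gives (b).

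For (c), use induction. Insert a new entry $x$ just before the first entry $y$ with $x\rightsquigarrow y$, or at the end if there is none. ∎

**Lemma 6.** The function $\tau$ is positively homogeneous, $\tau(0)=0$, and $\tau(y)\ge\beta|y|$ for some $\beta>0$. There are continuous, positively homogeneous functions $\phi_m\uparrow\tau$ with $\phi_m(y)\ge\beta|y|/2$ and $\mathbb Ee^{\phi_m(L)}<\infty$.

*Proof.* Since $L/t\to0$, we have $\tau(0)=0$. For a positive integer $k$, the sequence $L/(kt)$ has rate $k\tau(y)$ as a subsequence, and rate $\tau(ky)$ by scaling. Rate functions are unique, so $\tau(ay)=a\tau(y)$ for integer $a>0$, and hence for rational $a>0$. Lower semicontinuity gives $\tau(ay)\le a\tau(y)$ for real $a>0$. Applying this to $1/a$ gives equality. Boundedness of $\{\tau\le1\}$ now yields $\beta$.

Set
$$\tau_m(y)=\inf_{y'}\{\tau(y')+m\beta|y-y'|\}.$$
These functions are Lipschitz, homogeneous, and at least $\beta|y|$. They increase to $\tau$ by lower semicontinuity. The upper bound in (T), applied to the closed set $\{\tau_m\ge1\}$, gives $\mathbb P(\tau_m(L)\ge t)\le e^{-t+o(t)}$. Take $\phi_m=(1-2^{-m})\tau_m$. ∎

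### 3.2 An enlarged process

Consider the empirical measure
$$\gamma_t=\frac1t\sum_{k=1}^t\delta_{(X_{k-1},W_k,L_k)}$$
in the weak topology. Write $\gamma(f)=\int f\,d\gamma$. Call a law $\gamma$ of $(x,w,\ell)$ *stationary* if $x$ and $xw$ have the same law $\pi$. For such $\gamma$, put
$$H(\gamma)=D(\gamma\,\|\,\pi\otimes\mu\otimes\nu),\qquad b(\gamma)=\int A(xw)\ell\,d\gamma.$$
If $H(\gamma)<\infty$, then $\gamma(|\ell|)<\infty$ by Lemma 6 and the entropy inequality, so $b(\gamma)$ is defined. Let
$$J(\gamma,z)=H(\gamma)+T_\pi(z-b(\gamma))$$
if $\gamma$ is stationary with $H(\gamma)<\infty$, and let $J=\infty$ otherwise. We show that $(\gamma_t,Y_t)$ satisfies the LDP with rate $J$.

### 3.3 Lower bound

**Proposition 7.** For every neighborhood $U$ of $(\gamma,z)$,
$$\liminf_t t^{-1}\log\mathbb P((\gamma_t,Y_t)\in U)\ge-J(\gamma,z).$$

*Proof.* Assume $J(\gamma,z)<\infty$. Fix an admissible $(\pi;x_1,\dots,x_r)$ and vectors $y_j$ with $\tau(y_j)<\infty$ and $\sum A(x_j)y_j=z-b(\gamma)$. There are bounded Lipschitz functions $f_1,\dots,f_q$ and $\varepsilon_0>0$ such that $U$ contains every $(\gamma',z')$ with
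$$\max_i|\gamma'(f_i)-\gamma(f_i)|<\varepsilon_0,\qquad|z'-z|<\varepsilon_0.$$

*Step 1: a tilted chain.* Let $g=d\gamma/d(\pi\otimes\mu\otimes\nu)$, chosen so that $g(x,\cdot,\cdot)$ is a probability density for every $x$. Under $Q_u$, start at $X_0=u$ and draw $(W_k,L_k)$ with density $g(X_{k-1},\cdot,\cdot)$. Under $Q=\int Q_u\,\pi(du)$, the triples $(X_{k-1},W_k,L_k)$ form a stationary sequence with marginal $\gamma$.

The vector function
$$\Phi=(f_1,\dots,f_q,\ A(xw)\ell,\ |\ell|,\ \log g)$$
is $\gamma$-integrable. By Birkhoff's theorem, its time averages converge $Q$-a.s. to a shift-invariant $\Psi$ with mean $\gamma(\Phi)$.

Put $\bar\Phi(u)=\mathbb E_{Q_u}\Psi$. By the Markov property, $\bar\Phi(X_k)$ is the conditional expectation of $\Psi$ given the first $k$ triples, so it converges to $\Psi$ in $L^1$. By stationarity, $\mathbb E_Q|\bar\Phi(X_k)-\Psi|$ does not depend on $k$. Hence $\Psi=\bar\Phi(X_0)$ a.s.

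By Poincaré recurrence, $X_0$ is $Q$-a.s. a limit point of $(X_k)$. Thus for $\pi$-a.e. $u$, the following hold $Q_u$-a.s.: the averages of $\Phi$ tend to $\bar\Phi(u)$, and $X_s\rightsquigarrow u$ for every $s$.

*Step 2: blocks.* Fix $\varepsilon>0$. By the law of large numbers, we can choose such points $u_1,\dots,u_N\in\operatorname{supp}\pi$ with
$$\Big|\frac1N\sum_a\bar\Phi(u_a)-\gamma(\Phi)\Big|<\varepsilon.$$
Let $B_{a,s}$ be the set of input sequences of length $s$ whose trajectory from $u_a$ has $\Phi$-average within $\varepsilon$ of $\bar\Phi(u_a)$ and ends at a point $x\rightsquigarrow u_a$. Then $Q_{u_a}(B_{a,s})\to1$.

The log-density of the inputs under $Q_{u_a}$, relative to $(\mu\otimes\nu)^{\otimes s}$, is the sum of $\log g$ along that trajectory. Therefore, for large $s$,
$$\prod_{a=1}^N(\mu\otimes\nu)^{\otimes s}(B_{a,s})\ge2^{-N}e^{-sN(H(\gamma)+2\varepsilon)}.\tag{7}$$

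*Step 3: concatenation.* By admissibility and Lemma 5(c), order $u_1,\dots,u_N,x_1,\dots,x_r$ as
$$o\rightsquigarrow v_1\rightsquigarrow\dots\rightsquigarrow v_{N+r}.$$
Fix $\delta>0$, and let $k_0$ bound the connector lengths. Fix $R$ with $\mathbb P(|L|\le R)>0$, and put $s=\lfloor(t-k_0(N+r))/N\rfloor$.

We prescribe the inputs in $N+r$ stages. Before stage $l$ we have a reference point $x\rightsquigarrow v_l$, and the actual state is within $(l-1)\delta$ of $x$. Initially $x=o$. Require the next $W$'s to lie in the connector for $(x,v_l)$. By (6), the actual state is then within $l\delta$ of $v_l$.

* If $v_l$ is the entry $x_j$, require the last observation of this connector to satisfy $|L_k/t-y_j|<\varepsilon$. The new reference point is $x_j$.
* If $v_l$ is the entry $u_a$, require the next $s$ inputs to lie in $B_{a,s}$. By (6), the actual trajectory stays within $l\delta$ of the trajectory from $u_a$. The endpoint $x'$ of the latter is the new reference point. If $l<N+r$, then $x'\rightsquigarrow u_a\rightsquigarrow v_{l+1}$, as needed.

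Require $|L_k|\le R$ at all other times up to $t$. The number of these times is bounded independently of $t$.

Each stage uses fresh inputs, and each of the finitely many connectors has positive probability. So the event just described has probability at least a positive constant times the product of (7) and $\prod_j\mathbb P(|L/t-y_j|<\varepsilon)$. By (T), this is at least
$$\exp\Big\{-t\Big(H(\gamma)+2\varepsilon+\sum_j\tau(y_j)\Big)-o(t)\Big\}.$$

Let $\delta'=(N+r)\delta$, and let $\omega$ be the modulus of continuity of $A$. On this event,
$$|\gamma_t(f_i)-\gamma(f_i)|\le2\varepsilon+\operatorname{Lip}(f_i)\delta'+o(1),$$
$$|Y_t-z|\le(2+r\|A\|)\varepsilon+\omega(\delta')\Big(\gamma(|\ell|)+2\varepsilon+\sum_j|y_j|\Big)+o(1).$$
Choose $\varepsilon$ small, which determines $N$, and then choose $\delta$ small. The event then implies $(\gamma_t,Y_t)\in U$ for large $t$. Finally, let $\varepsilon\to0$ and optimize over the $x_j$ and $y_j$. ∎

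### 3.4 Upper bound

**Proposition 8.** With the infimum taken over neighborhoods $U$ of $(\gamma,z)$,
$$\inf_U\limsup_t t^{-1}\log\mathbb P((\gamma_t,Y_t)\in U)\le-J(\gamma,z).$$

*Proof.* For continuous $\varphi$ on $K$, telescoping gives $\gamma_t(\varphi(xw)-\varphi(x))=O(1/t)$. So a nonstationary $\gamma$ has a neighborhood that $\gamma_t$ avoids for large $t$. Assume from now on that $\gamma$ is stationary.

Fix $h<H(\gamma)$. The variational formula for entropy [12, Lemma 6.2.13] gives a bounded continuous $f_0$ with
$$\gamma(f_0)-\log\int e^{f_0}d(\pi\otimes\mu\otimes\nu)>h.$$
Put $f=f_0-\log\int e^{f_0(x,\cdot,\cdot)}d(\mu\otimes\nu)$. This function is bounded and continuous. By Jensen's inequality and by construction,
$$\gamma(f)>h,\qquad\int e^{f(x,\cdot,\cdot)}d(\mu\otimes\nu)=1\quad\text{for all }x.$$
Thus $\mathbb Ee^{t\gamma_t(f)}=1$ and $\mathbb P(\gamma_t(f)>h)\le e^{-th}$. This settles the case $H(\gamma)=\infty$.

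Now let $H(\gamma)<\infty$, and fix a real number $a<T_\pi(z-b(\gamma))$. Choose $R_m\uparrow\infty$ with
$$\mathbb E[e^{\phi_m(L)};\,|L|>R_m]\le1/m.$$
Choose continuous, compactly supported $\kappa_m:V\to[0,1]$ equal to $1$ on $\{|\ell|\le R_m\}$. Define
$$S_{m,t}=\frac1t\sum_{k=1}^t(1-\kappa_m(L_k))\phi_m(L_k),\qquad b_m(\gamma')=\int\kappa_m(\ell)A(xw)\ell\,d\gamma'.$$
Each $b_m$ is weakly continuous, and $b_m(\gamma)\to b(\gamma)$. Successive conditioning gives
$$\mathbb Ee^{t\gamma_t(f)+tS_{m,t}}\le(1+e^{\|f\|_\infty}/m)^t.\tag{8}$$

**Claim.** For every sufficiently large $m$, there is a neighborhood $U_m$ of $(\gamma,z)$ such that, for all $t\ge m$ and all inputs, $(\gamma_t,Y_t)\in U_m$ implies $S_{m,t}>a$.

Suppose not. Along a sequence $m\to\infty$, we can then find trajectories of lengths $t=t(m)\ge m$ such that
$$(\gamma_t,Y_t)\to(\gamma,z),\qquad|b_m(\gamma_t)-b_m(\gamma)|<1/m,\qquad S_{m,t}\le a.$$
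In particular, $Y_t-b_m(\gamma_t)\to z-b(\gamma)$.

The vector $(Y_t-b_m(\gamma_t),S_{m,t})$ is a nonnegative combination of the vectors $(A(X_k)L_k,\phi_m(L_k))$ in $V'\times\mathbb R$. By Carathéodory's theorem for cones, at most $\dim V'+1$ of them are needed. Since $\phi_m$ is homogeneous, we obtain $r\le\dim V'+1$, times $1\le k_1<\dots<k_r\le t$, and vectors $y_j^m$ with
$$Y_t-b_m(\gamma_t)=\sum_jA(X_{k_j})y_j^m,\qquad\sum_j\phi_m(y_j^m)\le a.$$

The $y_j^m$ are bounded, by Lemma 6. Pass to a subsequence along which $r$ is constant, $X_{k_j}\to x_j$, and $y_j^m\to y_j$. Monotonicity and continuity give $\sum_j\phi_l(y_j)\le a$ for every fixed $l$. Hence
$$\sum_j\tau(y_j)\le a,\qquad\sum_jA(x_j)y_j=z-b(\gamma).$$

It remains to check admissibility. The measures $t^{-1}\sum_{k=1}^t\delta_{X_k}$ tend to $\pi$. So the number of visits to any ball centered in $\operatorname{supp}\pi$ tends to infinity. Given $u,u'\in\operatorname{supp}\pi$, we can therefore approximate $u,u',x_1,\dots,x_r$ arbitrarily well by states of one trajectory at distinct positive times. Now $X_k\rightsquigarrow X_{k'}$ whenever $0\le k<k'$, and the relation is closed. Thus $(\pi;x_1,\dots,x_r)$ is admissible, and $T_\pi(z-b(\gamma))\le a$. This contradiction proves the claim.

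By the claim and (8), the neighborhood $U_m\cap\{\gamma'(f)>h\}$ has probability at most
$$\exp\{-t(h+a-e^{\|f\|_\infty}/m)\}$$
for $t\ge m$. Let $m\to\infty$, and then let $h\uparrow H(\gamma)$ and $a\uparrow T_\pi(z-b(\gamma))$. ∎

### 3.5 Proof of Theorem 4

Matching local bounds imply the weak LDP [12, Theorem 4.1.11]. So $(\gamma_t,Y_t)$ satisfies the weak LDP with rate $J$.

On the event $\{\gamma_t(|\ell|)\le R\}$, the pair lies in a fixed compact set. The complement has probability at most $(e^{-\beta R/2}\,\mathbb Ee^{\beta|L|/2})^t$. The pair is therefore exponentially tight, so the full LDP holds and $J$ is good [12, Lemma 1.2.18]. By contraction, $Y_t$ satisfies the LDP with the good rate function
$$\tilde I(z)=\min_\gamma J(\gamma,z).$$
It remains to show that $\tilde I=I$.

*Proof that $I\le\tilde I$.* Let $J(\gamma,z)<\infty$, and disintegrate $\gamma=\eta(dx,dw)\,\nu_{x,w}(d\ell)$. The chain rule, the entropy inequality, and $xw\sim\pi$ give, for every $\lambda$,
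$$H(\gamma)=D(\eta\,\|\,\pi\otimes\mu)+\int D(\nu_{x,w}\|\nu)\,d\eta\ge\mathcal H(\pi)+\langle\lambda,b(\gamma)\rangle-\Lambda_\pi(\lambda).$$
Take the supremum over $\lambda$ and add $T_\pi(z-b(\gamma))$.

*Proof that $\tilde I\le I$.* Fix $\pi$ and $v$ with $T_\pi(v)<\infty$, and a finite-entropy $\eta$ as in the definition of $\mathcal H(\pi)$. Let $F(b)$ be the infimum of $\int D(\nu_x\|\nu)\,d\pi$ over kernels $(\nu_x)$ with $\iint A(x)\ell\,\nu_x(d\ell)\,\pi(dx)=b$. The function $F$ is convex, nonnegative, and finite somewhere. Choosing $\gamma=\eta(dx,dw)\,\nu_{xw}(d\ell)$ shows that
$$\tilde I(b+v)\le D(\eta\,\|\,\pi\otimes\mu)+F(b)+T_\pi(v).$$
Since $\tilde I$ is lower semicontinuous, we may replace $F$ by its lower semicontinuous envelope $F^{**}$.

For large $R$, the kernels $\nu_x(d\ell)\propto e^{\langle\lambda,A(x)\ell\rangle}\mathbf 1_{|\ell|\le R}\,\nu(d\ell)$ give
$$F^*(\lambda)\ge\int\log\mathbb E[e^{\langle\lambda,A(x)L\rangle};\,|L|\le R]\,\pi(dx).$$
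The right side increases to $\Lambda_\pi(\lambda)$ as $R\to\infty$. Hence $F^{**}\le\Lambda_\pi^*$. Optimizing over $\eta,\pi,b,v$ with $b+v=z$ finishes the proof. ∎

## 4. Proof of Theorem 1

**(a)** Give $K$ the maximum row $\ell^1$ distance. Right multiplication by a stochastic matrix satisfies (6). Take $\Omega=\operatorname{supp}\mu$ and $A(x)\ell=x\ell$. By (1),
$$oZ_t=\sum_{k=1}^t oW_t\cdots W_{t-k+1}L_{t-k+1}+oW_t\cdots W_1Z_0.$$
The last term is uniformly bounded, so it does not affect the LDP. After reversing time, the sum has the law of $tY_t$. Apply Theorem 4.

**(b)** We have
$$-\log q_{i,t}(\theta_k)=\log\Big(1+\sum_le^{Z_t(i,l)}\Big)-Z_t(i,k).$$
This differs from $G(Z_t)_{ik}$ by at most $\log M$. Since $G$ is continuous and homogeneous, contraction gives (b).

**(c)** If $I(z)=0$, then $J(\gamma,z)=0$ for some $\gamma$, and so $\gamma=\pi\otimes\mu\otimes\nu$. Lemma 6 gives $T_\pi(\cdot)\ge\beta|\cdot|/\|A\|$, so $z=b(\gamma)$. By stationarity, $\bar x=\int x\,d\pi$ satisfies $\bar x=\bar x\,\mathbb EW_1$. Thus every row of $\bar x$ is $v$, and $z=\bar x\,\mathbb EL$.

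**Converse.** Add uninformed nodes $0,1',\dots,n'$, whose log-likelihood ratios are zero. Let nodes $0,1,\dots,n$ listen only to node $0$, and let node $j'$ listen only to node $j$. For $t\ge2$, the rows $1',\dots,n'$ of $Z_t$ equal $L_t$ plus a constant matrix. An LDP for $Z_t/t$ with a good rate function therefore gives (T) by contraction. ∎

**Markov switching.** Let $(\sigma_t)$ be a stationary Markov chain on a finite set $\Sigma$, with every state having positive probability. Given this chain, let the $W_t$ be independent with laws $\mu_{\sigma_t}$. Assume the whole network process is independent of the observations. Then $oZ_t/t$ still satisfies an LDP under (T).

To see this, generate the time-reversed chain by i.i.d. random maps $\chi:\Sigma\to\Sigma$. An input $w$ consists of $\chi$ and independent matrices $W^\sigma\sim\mu_\sigma$, one for each $\sigma\in\Sigma$. It acts on $\Sigma\times K$ by
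$$(\sigma,x)w=(\chi(\sigma),\,xW^{\chi(\sigma)}).$$
Put points with different first coordinates at distance $2$, so that (6) holds. Theorem 4 applies from each starting point $(\sigma,o)$. The rate function is the minimum of these finitely many rate functions.

## 5. Proofs of Theorems 2 and 3

Let $W$ be doubly stochastic with positive diagonal. Jensen's inequality gives $(pW)_k^2\le\sum_jp_j^2W(j,k)$. Equality forces $p_j=p_k$ whenever $W(j,k)>0$, because $W(k,k)>0$. Summing over $k$,
$$|pW|_2\le|p|_2,\quad\text{with equality only if }pW=p.\tag{9}$$

We also use the following inequality, which is immediate from the definition of the Legendre transform. For $\pi=\sum\alpha_a\delta_{p_a}$,
$$\Lambda_\pi^*\Big(\sum\alpha_az_a\Big)\le\sum\alpha_a\Lambda_{p_a}^*(z_a).\tag{10}$$

**Proof of Theorem 2.** Let $\eta$ be a finite-entropy law in the definition of $\mathcal H(\pi)$. Under $\eta$, the norms $|pW|_2$ and $|p|_2$ have the same mean. By (9), $pW=p$ a.s. A law concentrated on $\{W:pW=p\}$ has entropy at least $c(p)$ relative to $\mu$. When $c(p)<\infty$, equality holds for $\mu$ conditioned on that set. Hence $\mathcal H(\pi)=\int c\,d\pi$.

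If $c(p)<\infty$, then $p\rightsquigarrow p$. So each finite-cost chain in (4) gives an admissible $\pi$, and (10) proves "$\le$" in (4).

For the reverse inequality, let $J(\gamma,z)<\infty$. Light tails force $z=b(\gamma)$. Let $\gamma_p$ be the conditional law of $(W,\ell)$ given $p$, and put $z(p)=\int p\ell\,d\gamma_p$. Since $\gamma_p$ is concentrated on $\{pW=p\}$, we have $z=\int z(p)\,d\pi$, and the entropy inequality gives
$$H(\gamma)\ge\int\big[c(p)+\Lambda_p^*(z(p))\big]\,d\pi.$$
The mean of an integrable random vector lies in the convex hull of its values on any set of full measure. Apply this to $\big(z(p),\,c(p)+\Lambda_p^*(z(p))\big)\in\mathbb R^{d+1}$. By Carathéodory's theorem, at most $d+2$ points of $\operatorname{supp}\pi$ are needed. Lemma 5(c) orders them into a chain. ∎

**Proof of Theorem 3.** Let $u=(1/n,\dots,1/n)$, so $c(u)=0$. We first show that $p\rightsquigarrow u$ for every $p$. The set $\{p':p\rightsquigarrow p'\}$ is nonempty, compact, and invariant under $\operatorname{supp}\mu$. By (9), a point of least norm in it is a.s. fixed by $W_1$. It is then fixed by $\mathbb EW_1$, so it equals $u$.

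Next, $\Lambda_u(\lambda)=\psi(\lambda/n)$ is smooth with positive second derivative near its minimizer $\lambda_*$. Therefore
$$\Lambda_u^*(b)=C+\lambda_*b+o(b)\qquad(b\to0).\tag{11}$$
Since $I_i\le\Lambda_u^*$, we have $\inf_{z>0}I_i(z)\le C$.

Suppose (5) holds. For admissible $\pi$, it gives $\int c\,d\pi+\Lambda_\pi^*(b)\ge C+\lambda_*b$ and $T_\pi(v)\ge\lambda_*v$. Hence $I_i(z)\ge C+\lambda_*z$, and the LDP gives the limit $-C$.

Suppose the first inequality in (5) fails at $p$. Since $\Lambda_p^{**}=\Lambda_p$, there is $b$ with $c(p)+\Lambda_p^*(b)<C+\lambda_*b$. The measure $\varepsilon\delta_p+(1-\varepsilon)\delta_u$ is admissible. By (10) and (11),
$$I_i(\varepsilon^2)\le C+\varepsilon\big[c(p)+\Lambda_p^*(b)-C-\lambda_*b\big]+o(\varepsilon).$$

Suppose instead that the second inequality fails at $p$ and $y$. The pair $(\delta_u;p)$ is admissible, so
$$I_i(\varepsilon^2)\le\Lambda_u^*(\varepsilon^2-\varepsilon py)+\varepsilon\tau(y)=C+\varepsilon[\tau(y)-\lambda_*py]+o(\varepsilon).$$

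In both cases $I_i(\varepsilon^2)<C$ for small $\varepsilon>0$. The LDP lower bound on $(0,\infty)$ completes the proof. ∎

## 6. Examples

In Examples 1 and 2, independent nodes test a true $N(0,1)$ against $N(1,1)$. With $\zeta=z+\tfrac12$, we have $\Lambda_p^*(z)=\zeta^2/(2|p|_2^2)$. Both examples lie within the model of [5].

**Example 1: none of the bounds (2) is tight.** On the path $1$–$2$–$3$, average across link $12$ with probability $4/5$ and across link $23$ otherwise. These are the link statistics of the introductory example of [5].

A nonuniform $p$ has $c(p)=\log\frac54$ if $p_1=p_2$, has $c(p)=\log5$ if $p_2=p_3$, and has $c(p)=\infty$ otherwise. Every $p$ reachable from $e_1$ satisfies $p_1\ge p_2\ge p_3$, so $p_1=p_2$ implies $|p|_2^2\le\frac12$. The chain $e_1\rightsquigarrow(\frac12,\frac12,0)\rightsquigarrow u$ is therefore optimal in (4), and
$$I_1=\operatorname{conv}(g_1,g_2,g_3),\qquad g_1=\tfrac12\zeta^2+\log5,\quad g_2=\zeta^2+\log\tfrac54,\quad g_3=\tfrac32\zeta^2.$$

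Let $\lambda=2\sqrt{\log4}$. The line $\lambda\zeta-\log\frac{16}5$ is tangent to $g_2$ at $\lambda/2$, is tangent to $g_1$ at $\lambda$, and lies strictly below $g_3$. So it equals $I_1$ for $\lambda/2<\zeta<\lambda$.

On this interval, the upper bounds in (2) are $g_3$, $\operatorname{conv}(g_2,g_3)$ and $\operatorname{conv}(g_1,g_3)$, and all are strictly larger than $I_1$. The lower bound is at most $g_1-\log4$. This is strictly smaller than $I_1$, because $g_1-I_1=(\zeta-\lambda)^2/2\le\frac12\log4$ there.

**Example 2: a nonconvex rate function.** Arrange six nodes in a $2\times3$ array. With probability $1/3$, average within each column. Otherwise, average within each row.

From any node, the reachable vectors are uniform on its column, on its row, or on all nodes. The first two are incomparable. By (4),
$$I_i=\min\Big\{\operatorname{conv}\big(3\zeta^2,\ \zeta^2+\log3\big),\ \operatorname{conv}\big(3\zeta^2,\ \tfrac32\zeta^2+\log\tfrac32\big)\Big\}.$$
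For $\lambda=\sqrt{12\log2}$, the line $\lambda\zeta-\log\frac83$ lies below $I_i$ and touches it exactly at $\lambda/3$ and $\lambda/2$. Thus $I_i$ is not convex. In particular, it is not the Legendre transform of a limiting log-moment generating function, so the Gärtner–Ellis theorem cannot give Theorem 1.

**Example 3: a fixed network with Gamma observations.** Let independent nodes have true density $xe^{-x}$ and alternative density $e^{-x}$ on $(0,\infty)$. Each log-likelihood ratio is $-\log\xi_j$. It has density $\exp(-2y-e^{-y})$ and moment generating function $\Gamma(2-s)$, finite only for $s<2$. So (T) holds, with $\tau(y)=2\sum_jy_j$ for $y\ge0$ and $\tau(y)=\infty$ otherwise.

Take a fixed ring of $n\ge4$ nodes, where each node gives weight $1/3$ to itself and to each neighbor. Only $\pi=\delta_u$ has finite cost. Reachable vectors have entries at most $1/3$, and $e_iW$ attains this value. Thus $T_{\delta_u}(v)=6v$ for $v\ge0$, and it is infinite for $v<0$. By (3) and convex duality,
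$$I_i(z)=\sup_{\lambda\le6}\{\lambda z-n\log\Gamma(2-\lambda/n)\}.$$

This function is finite and convex, with its zero at a negative point, so the error exponent is $I_i(0)$. Convexity of $\log\Gamma$ gives
$$I_i(0)\le6\,\Gamma'(2)<2.54\qquad\text{for every }n.$$
The light-tailed formula omits the constraint $\lambda\le6$ and predicts $C\approx0.1215\,n$. Since $s_*\approx0.538$, the two exponents differ exactly when $n\ge12$. The reason is that a single recent outlier can reverse a node's decision before the network averages it out.

The arXiv version of [1] lists Gamma observations as covered by its theorem (its Example 2). They do not satisfy its moment assumption, and this example shows that its conclusion can fail for them. Formula (3) gives the correct rate.

## References

1. A. Lalitha, T. Javidi, A. D. Sarwate, *Social learning and distributed hypothesis testing*, arXiv:1410.4307; IEEE Trans. Inf. Theory 64 (2018), 6161–6179.
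2. D. Bajović, J. M. F. Moura, J. Xavier, B. Sinopoli, *Distributed inference over directed networks: Performance limits and optimal design*, arXiv:1504.07526.
3. B. Huang, I-H. Wang, *On the price of decentralization in decentralized detection*, arXiv:2409.00728.
4. F. Scala, M. Carpentiero, V. Matta, A. H. Sayed, *Performance evaluation of social learning*, arXiv:2606.09176.
5. D. Bajović, *Inaccuracy rates for distributed inference over random networks with applications to social learning*, arXiv:2208.05236.
6. Y. İnan, M. Kayaalp, E. Telatar, A. H. Sayed, *Social learning under randomized collaborations*, arXiv:2201.10957.
7. A. Mitra, J. A. Richards, S. Sundaram, *A new approach to distributed hypothesis testing and non-Bayesian learning: Improved learning rate and Byzantine resilience*, IEEE Trans. Automat. Control 66 (2021).
8. M. D. Donsker, S. R. S. Varadhan, *Asymptotic evaluation of certain Markov process expectations for large time, I*, Comm. Pure Appl. Math. 28 (1975), 1–47.
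9. L. Daures, *Large deviations for possibly reducible Markov chains on discrete state spaces*, arXiv:2507.11166.
10. L. Daures, *Large deviations for non-irreducible Markov chains on Euclidean spaces*, arXiv:2604.21663.
11. M. Maïda, J. Najim, S. Péché, *Large deviations for weighted empirical mean with outliers*, arXiv:math/0605491.
12. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
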